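\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Cg}{\mathcal{G}}
\newcommand{\Co}{\mathcal{O}}
\newcommand{\Cp}{\mathcal{P}}
\newcommand{\Cz}{\mathcal{Z}}
\newcommand{\SU}{\mathsf{SU}}

\title{The Spectral Gap of the Brownian Sachdev--Ye--Kitaev Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
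\maketitle

\begin{abstract}
We determine the spectral gap of the Brownian Sachdev--Ye--Kitaev model of $N$ Majorana fermions with $q$-body interactions, for every even $q\geq4$ and every $N\geq4q$. We prove that no mode, in any representation of the underlying compact group, decays more slowly than a single fermion. In particular, the gap of the $k$-replica Hamiltonian is exactly independent of $k$, as predicted at large $N$ by Jian, Bentsen and Swingle, and the model forms approximate $k$-designs in time linear in $k$. When $4$ divides $q$, we also find all the first excited states.
\end{abstract}

\section{Introduction}

Let $c_1,\dots,c_N$ be Majorana fermions, that is, self-adjoint generators of a Clifford algebra, and fix an even integer $q\geq4$. Each $q$-element subset $S$ of $\{1,\dots,N\}$ gives a self-adjoint monomial $\gamma_S$ in these generators. The Brownian Sachdev--Ye--Kitaev (SYK) model \cite{SSS18,SPQSC19} is the random unitary evolution $U(t)$ with Hamiltonian
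\[
H(t)=\sum_{|S|=q}\xi_S(t)\gamma_S,\qquad \E\,\xi_S(t)\xi_T(s)=\binom Nq^{-1}\delta_{ST}\,\delta(t-s),
\]
where the $\xi_S$ are Gaussian white noises. It is a standard model of quantum chaos and of black hole dynamics. Its moments are $\E\big[U(t)^{\otimes k}\otimes\overline{U(t)}{}^{\otimes k}\big]=e^{-tH_k}$ for a positive semidefinite operator $H_k$, called the $k$-replica Hamiltonian. The least positive eigenvalue $\Delta_k$ of $H_k$ is the rate at which the $k$-th moment approaches its Haar value.

Jian, Bentsen and Swingle \cite{JBS22} observed, for $q=4$, that one fermion acting on a ground state of $H_k$ gives an eigenvector whose energy does not depend on $k$. They argued, by a large $N$ saddle point analysis, that these are the lowest excitations (see also \cite{TDD23}). Guo, Sasieta and Swingle \cite[Section~2.3]{GSS24} later stated the asymptotic independence of $\Delta_k$ from $k$ as one of the assumptions which give designs in linear time, and applied this to general $q$. As far as we know, the prediction has not been proved. The difficulty is that $k$ is unbounded for fixed $N$, so that infinitely many representations must be controlled at once.

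More is known for qubits. Brownian evolutions with bounds that deteriorate polynomially in $k$ were studied in \cite{OBK17}, and random Pauli rotations in \cite{HLT24}. Baer and Haah \cite{BH26} recently obtained gaps uniform in the representation for Pauli rotations and for circuits of Haar random gates, and Dong and Fan \cite{DF26} computed several of these gaps exactly. The generators in those walks are either all Pauli operators or full local unitary groups on neighbouring or randomly chosen qubits.

In this paper, we prove that
\[
\Delta_k=\frac{2q}{N}\qquad\text{for all } k\geq1,\text{ whenever } N\geq4q
\]
(see Corollary~\ref{c:replica}). There is no error term, and $q$ may grow linearly with $N$. We regard $H_k$ as twice a partial Casimir element $\Omega$ of the compact group generated by the evolution (see Definition~\ref{d:Omega}), and we show that $\Omega\geq q/N$ in every non-trivial irreducible representation (see Theorem~\ref{t:main}). For this statement the condition $N\geq4q$ is also necessary. When $4$ divides $q$, we show that the single fermions account for all the first excited states (see Theorem~\ref{t:excited}).

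The proof compares $\Omega$ with an element of the group algebra of a finite reflection group over $\F_2$, which has a cover inside the Clifford algebra. A parity argument gives the exact bound on the complement of the vectors fixed by all monomials. On the fixed vectors the eigenvalues of the generators are even, and this leaves a factor of about two to spare. It therefore suffices to find the gap of the reflection group within such a factor (see Theorem~\ref{t:reflection}). Passing through a finite Clifford group is an idea used for qubit circuits in \cite{H22,BH26}. We also use the averaging recursion of Carlen, Carvalho and Loss \cite{CCL03}, the triangle counting of \cite{C08,BH26} and the octopus inequality \cite{CLR10}.

The paper is arranged as follows. Section~\ref{s:prelim} introduces $\Omega$ and contains the parity argument. In Section~\ref{s:group} we define the reflection group and prove an approximate independence property of equivariant projections. We estimate the gap of the reflection group in Section~\ref{s:gap} and prove the main theorem in Section~\ref{s:main}. The last section returns to the replica Hamiltonians.

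\section{Preliminaries}\label{s:prelim}

Throughout, $q\geq4$ is even and $N\geq4q$. All modules are finite-dimensional and unitary. We identify subsets of $[b]=\{1,\dots,b\}$ with vectors in $\F_2^b$, so that $A+B$ is the symmetric difference and $A\cdot B$ is $|A\cap B|$ modulo $2$. The letters $S,T$ denote sets of size $q$, and $\E_S$ is the uniform average over such sets.

Let $\Cc$ be the complex Clifford algebra with self-adjoint generators $c_1,\dots,c_N$ and relations $c_jc_l+c_lc_j=2\delta_{jl}$. Write $c_X$ for the product of the $c_j$ with $j\in X$, in increasing order. If $|A|$ is even, then $\gamma_A:=i^{|A|/2}c_A$ is a self-adjoint involution, and $\gamma_Ac_X=(-1)^{A\cdot X}c_X\gamma_A$ for all $X$.

\begin{Definition}
Let $G$ be the closed group of unitaries of $\Cc$ generated by the $\exp(it\gamma_S)$, with $t\in\mathbb R$ and $|S|=q$. For $b\leq N$, let $R_b'$ (resp.\ $R_b''$) be the family of non-empty proper subsets of $[b]$ of size congruent to $2$ (resp.\ $0$) modulo $4$. The set of \emph{roots} is $R_b=R_b'\cup R_b''$ if $4\mid q$, and $R_b=R_b'$ otherwise.
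\end{Definition}

\begin{Lemma}\label{l:Lie}
If $q+3\leq b\leq N$, then the Lie algebra generated by the $i\gamma_S$ with $S\subset[b]$ contains $i\gamma_A$ for every $A\in R_b$.
\end{Lemma}

\begin{proof}
If $A\cdot B=1$, then $[i\gamma_A,i\gamma_B]=\pm2i\gamma_{A+B}$. Pairs of $q$-sets meeting in $q-1$ or $q-3$ points thus give all sets of size $2$ or $6$. A bracket with a $6$-set which meets $A$ in one point or in five points changes $|A|$ by $4$ or by $-4$. Such a $6$-set exists whenever the old and the new size lie strictly between $0$ and $b$.
\end{proof}

For a $G$-module $(\pi,V)$ and $A\in R_N$, define the self-adjoint operator $J_A$ by
\begin{equation}\label{e:J}
\pi(\exp(it\gamma_A))=\exp(2itJ_A).
\end{equation}
If $A\cdot B=1$, then $J_A$, $J_B$ and $\pm J_{A+B}$ are the standard generators of a representation of $\mathfrak{su}(2)$.

\begin{Definition}\label{d:Omega}
The \emph{partial Casimir element} is $\Omega:=\E_SJ_S^2$, where $S\subset[N]$.
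\end{Definition}

\begin{Example}\label{e:basic}
Let $G$ act on $\Cc$ by conjugation. Then $J_S^2c_j$ equals $c_j$ if $j\in S$ and $0$ otherwise, so that $\Omega c_j=\frac qNc_j$. On a spin module of $\Cc$ we have $J_S=\frac12\gamma_S$ and $\Omega=\frac14$.
\end{Example}

For $X\subset[b]$ of size $j$, put $K_b(j):=\E_{S\subset[b]}(-1)^{S\cdot X}$. This is a normalized Krawtchouk polynomial: $\binom bqK_b(j)$ is the coefficient of $t^q$ in $(1-t)^j(1+t)^{b-j}$. We have $K_b(j)=K_b(b-j)$ and $K_b(1)=1-2q/b$.

\begin{Lemma}\label{l:Kraw}
If $2\leq j\leq N-2$, then $|K_N(j)|<1-2q/N$.
\end{Lemma}

\begin{proof}
Choose two disjoint pairs of points, each with exactly one point in $X$. Say that $S$ splits a pair if it contains exactly one of its points. Exchanging the points of the first split pair is an involution on the sets which split some pair, and it reverses $(-1)^{S\cdot X}$. With $p=q/N\leq\frac14$, the proportion of these sets is
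\[
\frac{4q(N-q)}{N(N-1)}-\frac{4q(q-1)(N-q)(N-q-1)}{N(N-1)(N-2)(N-3)}>4p(1-p)-4p^2\geq2p.\qedhere
\]
\end{proof}

For $b\geq7$, let $\Cp_b\subset G$ be the \emph{monomial group}, generated by the $i\gamma_A$ with $A\in R_b$. It consists of the elements $\pm c_A$, and also $\pm ic_A$ if $4\mid q$, where $A$ runs over the even subsets of $[b]$. Conjugation by $\Cp_N$ preserves each $J_A$ up to sign, so $\Cp_N$ commutes with each $J_A^2$.

\begin{Proposition}\label{p:parity}
Let $(\pi,V)$ be an irreducible $G$-module. Then $\Omega\geq q/N$ on the orthogonal complement of $V^{\Cp_N}$.
\end{Proposition}

\begin{proof}
By \eqref{e:J}, we have $\pi(-1)=\exp(2\pi iJ_S)$ and $\pi(i\gamma_S)=\exp(\pi iJ_S)$. If $\pi(-1)=-1$, then the eigenvalues of $J_S$ lie in $\frac12+\mathbb Z$, and $\Omega\geq\frac14\geq q/N$.

Otherwise, $\Cp_N$ acts through the elementary abelian $2$-group $\Cp_N/\{\pm1\}$. Consider the isotypic component of a non-trivial character $\chi$. There is a set $X$ with $\chi(c_A)=(-1)^{A\cdot X}$ for all even $A$. Hence $\chi(i\gamma_S)=\nu(-1)^{S\cdot X}$, where $\nu=\chi(i)$ if $4\mid q$ and $\nu=1$ otherwise. If $\chi(i\gamma_S)=-1$, then the component lies in the sum of the odd eigenspaces of $J_S$. On this component, therefore,
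\begin{equation}\label{e:parity}
J_S^2\geq\tfrac12\big(1-\nu(-1)^{S\cdot X}\big),\qquad \Omega\geq\tfrac12\big(1-\nu K_N(|X|)\big).
\end{equation}
If $0<|X|<N$, we conclude by Lemma~\ref{l:Kraw} and the value of $K_N(1)$. If $|X|$ is $0$ or $N$, then $\nu=-1$ because $\chi$ is non-trivial, and $\Omega\geq1$.
\end{proof}

\section{The reflection group and equivariant projections}\label{s:group}

\subsection{A reflection group over $\F_2$}

Let $7\leq b\leq N$. For $A\in R_b$ put
\[
\tilde s_A:=\exp\big(\tfrac{i\pi}4\gamma_A\big)=\tfrac1{\sqrt2}(1+i\gamma_A)\in G.
\]
These elements generate a group $\tilde W_b$, in which $\Cp_b$ is normal. It is a version of the Majorana Clifford group studied in \cite{BS24}. We prove the two facts about it that we need.

\begin{Definition}
Let $W_b:=\tilde W_b/\Cp_b$ and let $s_A$ be the image of $\tilde s_A$. Let $W_b'$ be the subgroup generated by the $s_A$ with $A\in R_b'$. Thus $W_b'=W_b$ unless $4\mid q$.
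\end{Definition}

Conjugation by $\tilde W_b$ permutes the lines $\mathbb Cc_X$. This gives a linear action of $W_b$ on $\F_2^b$, and we have
\begin{equation}\label{e:relations}
s_A(X)=X+(A\cdot X)A,\qquad s_A^2=1,\qquad ws_Aw^{-1}=s_{w(A)}\quad(w\in W_b).
\end{equation}
The roots of size $2$ act as transpositions. There is a natural homomorphism $W_{b-1}\to W_b$ for $b\geq8$.

\begin{Lemma}\label{l:stabilizer}
The group $W_b$ is finite. If $b\geq8$, then the stabilizer of $\{b\}$ in $W_b$ is the image of $W_{b-1}$.
\end{Lemma}

\begin{proof}
Let $O_b$ be the group of linear automorphisms of $\F_2^b$ which preserve the dot product and, if $4\nmid q$, also the size modulo $4$. They fix the vector $[b]$, since $X\cdot X=X\cdot[b]$. The stabilizer of $\{b\}$ in $O_b$ is $O_{b-1}$. By \eqref{e:relations}, $\tilde W_b$ maps into $O_b$.

We claim that this map is onto for $b\geq7$. Let $g\in O_b$ and $X=g(\{b\})$. Then $X\neq[b]$ and $|X|$ is odd, with $|X|\equiv1\pmod 4$ if $4\nmid q$. If $|X|=b-1$, first apply $s_A$ for a $6$-set $A$ containing the missing point, which lowers $|X|$ by $4$. Now choose $j\notin X$. The set $X\cup\{j\}$ is a root, and its reflection sends $X$ to $\{j\}$. After a transposition we have moved $g$ into $O_{b-1}$. We repeat this with $b-1,b-2,\dots,2$ in place of $b$. The step with the $6$-set is no longer needed, since all sets which occur are proper in $[b]$. This proves the claim.

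An element of the kernel is even and conjugates each $c_j$ to $\pm c_j$. Hence it equals $\zeta c_A$ with $A$ even and $|\zeta|=1$. If $4\nmid q$, then the $\tilde s_A$ have real coefficients in the basis $(c_X)$, so $\zeta=\pm1$. If $4\mid q$, then the $e^{i\pi/4}\tilde s_A$ have coefficients in $\mathbb Z[i,\frac12]$. The only elements of modulus one in this ring are the powers of $i$, so $\zeta^8=1$. This shows finiteness.

Finally, if $4\mid q$, then $\tilde W_7$ contains all eighth roots of unity. Indeed, the seven non-empty products $y$ of $\gamma_{\{1,2\}}$, $\gamma_{\{3,4\}}$, $\gamma_{\{5,6\}}$ commute, and their sum has eigenvalues $7$ and $-1$. So the product of the $\exp(\frac{i\pi}4y)$ is $e^{-i\pi/4}$. For $b\geq8$ the kernel is therefore contained in $\Cp_b\tilde W_{b-1}$ in both cases. As $\tilde W_{b-1}$ maps onto $O_{b-1}$, the statement follows.
\end{proof}

\begin{Definition}\label{d:pair}
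For $b\geq9$, a \emph{standard pair} $(\Gamma,\Co)$ is one of $(W_b,R_b)$, $(W_b',R_b')$ and, if $4\mid q$, $(W_b',R_b'')$. We attach to it the numbers
\[
n=\begin{cases}\lfloor(b-1)/2\rfloor&\text{if }\Co=R_b'\cup R_b'',\\ \lfloor(b-3)/2\rfloor&\text{otherwise},\end{cases}
\qquad \varepsilon=2^{1-n},\qquad \eta=\varepsilon+\binom bq^{-1}.
\]
Call $(A,B)\in\Co^2$ \emph{generic} if $A$ and $B$ are neither equal nor complementary.
\end{Definition}

\begin{Lemma}\label{l:transitive}
For a standard pair, $\Gamma$ is transitive on $\Co$, and on the generic $(A,B)$ with a given value of $A\cdot B$.
\end{Lemma}

\begin{proof}
Let $X,Y\in\Co$. Let $F$ be either empty, or an element of $\Co$ such that $(F,X)$ and $(F,Y)$ are generic and $F\cdot X=F\cdot Y$. We must move $X$ to $Y$ while fixing $F$. If $X\cdot Y=1$, then $s_{X+Y}$ does so. It lies in $\Gamma$, since $|X|\equiv|Y|\pmod4$ implies $|X+Y|\equiv2\pmod 4$.

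If $X\cdot Y=0$, it suffices to find $Z\in\Co$ with
\[
Z\cdot[b]=0,\qquad Z\cdot X=Z\cdot Y=1,\qquad Z\cdot F=X\cdot F.
\]
Modulo $[b]$, the only possible linear relations among $X,Y,F$ are $F=0$, $X+Y=0$ and $X+Y+F=0$. The first and the last imply $X\cdot F=0$, so the system is consistent. Its solutions are non-empty proper even sets, and they form an affine space of dimension at least $b-4>b/2$. The direction of this space is thus not totally isotropic. So the quadratic form $|Z|/2\bmod2$, whose polar form is the dot product, takes both values on it, and some solution lies in $\Co$.
\end{proof}

\subsection{Equivariant projections}

The next result says that equivariant projections are almost pairwise independent in an invariant state. We shall apply it three times.

\begin{Proposition}\label{p:independence}
Let $(\Gamma,\Co)$ be a standard pair and $V$ a $\Gamma$-module. Let $(E_A)_{A\in\Co}$ be orthogonal projections on $V$ with $wE_Aw^{-1}=E_{w(A)}$, and let $\bar E$ be their average. Let $v\in V^\Gamma$ be a unit vector and put $z=\langle\bar Ev,v\rangle$.
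\begin{enumerate}
\item[\rm(i)] If $b>2q$ and $\Co$ contains the $q$-sets, then $\|(\E_SE_S-\bar E)v\|^2\leq\eta\,z(1-z)$.
\item[\rm(ii)] Suppose that $\bar E$ is injective on $V^\Gamma$, and that $\re\langle E_Au,E_Bu\rangle\geq\theta\langle\bar Eu,u\rangle$ for all $u\in V^\Gamma$ and all $A,B\in\Co$ with $A\cdot B=1$. Then $z\geq(\theta-\varepsilon)/(1-\varepsilon)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Put $u_A=(E_A-\bar E)v$, so that $\sum_Au_A=0$. By transitivity,
\[
\langle u_A,u_B\rangle=\langle E_Av,E_Bv\rangle-\|\bar Ev\|^2,\qquad \sigma:=\|u_A\|^2=z-\|\bar Ev\|^2\leq z(1-z).
\]
By Lemma~\ref{l:transitive}, on generic pairs $\re\langle u_A,u_B\rangle$ takes a value $\alpha_0$ or $\alpha_1$, according to $A\cdot B$. We claim that
\begin{equation}\label{e:alpha}
\max\{\alpha_0,\alpha_1\}\leq\varepsilon\sigma.
\end{equation}
In the identity $\sum_B\re\langle u_A,u_B\rangle=0$, the non-generic terms have a non-negative sum, by the Cauchy--Schwarz inequality. Hence $\min\{\alpha_0,\alpha_1\}\leq0$.

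Now consider the matrix $\big((-1)^{A\cdot B}\big)$ indexed by the $4^n$ even subsets of $[2n+1]$. Its square is $4^n$ times the identity and its trace is $4^n$. So each of $\pm2^n$ is an eigenvalue of multiplicity at least two. For either sign, choose a real unit eigenvector $f$ with $f(\emptyset)=0$. The eigenvalue equation at $\emptyset$ gives $\sum_Af(A)=0$. For non-empty $A$, let $\hat A=A$ if $A\in\Co$, and $\hat A=A\cup\{b-1,b\}$ otherwise. By the choice of $n$, we have $\hat A\in\Co$ and $\hat A\cdot\hat B=A\cdot B$, and $(\hat A,\hat B)$ is generic if $A\neq B$. Therefore
\[
0\leq\Big\|\sum_{A\neq\emptyset}f(A)u_{\hat A}\Big\|^2=\sigma-\alpha_0\pm2^{n-1}(\alpha_0-\alpha_1),
\]
that is, $|\alpha_0-\alpha_1|\leq\varepsilon(\sigma-\alpha_0)$. If $\alpha_0>0$, then $\alpha_1\leq0$ and $\alpha_0\leq\varepsilon\sigma$. If $\alpha_0\leq0$, then $\alpha_1\leq\varepsilon\sigma+(1-\varepsilon)\alpha_0\leq\varepsilon\sigma$. This proves \eqref{e:alpha}.

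For (i), expand $\|\E_Su_S\|^2$ and note that distinct $q$-sets form a generic pair. For (ii), we may assume that $v$ is an eigenvector for the least eigenvalue of $\bar E$ on $V^\Gamma$. Then $z>0$, and \eqref{e:alpha} gives $\theta z\leq z^2+\varepsilon z(1-z)$.
\end{proof}

\section{The gap of the reflection group}\label{s:gap}

\begin{Definition}
In the group algebra of $W_b$, put $P_A:=\frac12(1-s_A)$ and, for $b>q$, $L_b:=\E_{S\subset[b]}P_S$. Let $\delta_b$ be the least eigenvalue of $L_b$ over all non-trivial irreducible $W_b$-modules. We also put
\[
\beta=\tfrac{96}{77}\quad\text{if }q=4,\qquad \beta=\tfrac{16}{15}\quad\text{if }q\geq6.
\]
\end{Definition}

Our aim is the bound $4\delta_N\geq\beta q/N$. The induction on $b$ rests on the identity
\begin{equation}\label{e:average}
L_b=\frac1b\sum_{j=1}^bL_b^{(j)},
\end{equation}
where $L_b^{(j)}$ is the average of the $P_S$ with $j\notin S$. Each $L_b^{(j)}$ is conjugate to the image of $L_{b-1}$.

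\subsection{The permutation module}

Identify the permutation module $\ell^2(\F_2^b)$ with $(\mathbb C^2)^{\otimes b}$. Let $\sigma_A^x,\sigma_A^y,\sigma_A^z$ be the products of the Pauli matrices over the positions in $A$, and put $\bar\sigma^x=\E_S\sigma_S^x$, and so on. By \eqref{e:relations},
\begin{equation}\label{e:spin}
P_A=\tfrac14(1-\sigma_A^z)(1-\sigma_A^x),\qquad 4L_b=1-\bar\sigma^z-\bar\sigma^x+(-1)^{q/2}\bar\sigma^y.
\end{equation}
Collective spin Hamiltonians of this kind are known to describe the second moment of the model \cite{SPQSC19,AX22}. Each of $\bar\sigma^x,\bar\sigma^y,\bar\sigma^z$ is diagonal in a product basis, with eigenvalue $K_b(j)$ on the vectors with $j$ reversed spins.

Let $\Xi$ consist of orthonormal eigenbases of $\sigma^z$ and $\sigma^x$ and, if $4\nmid q$, also of $\sigma^y$. Let $\Cg_b$ be the span of the $\xi^{\otimes b}$ with $\xi\in\Xi$. It is fixed pointwise by $W_b$, by \eqref{e:spin} and because $P_A=\frac14(1-\sigma_A^z)(1-\sigma_A^y)$ for $A\in R_b'$. Let $g_b$ be the least eigenvalue of $L_b$ on $\Cg_b^\perp$. Put
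\[
\kappa=|\Xi|-2\in\{2,4\},\qquad x_b=\kappa\,2^{-b/2}.
\]
Finally, let $F_\xi$ be the projection onto the span of the $b$ vectors obtained from $\xi^{\otimes b}$ by reversing one spin.

\begin{Lemma}\label{l:recursion}
For $b>2q$ we have
\[
\Big\|\sum_{\xi\in\Xi}F_\xi\Big\|\leq1+(b-2)x_b,\qquad g_b\geq g_{b-1}\bigg(1-\frac{1+(b-2)x_b}{b\,(1-\sqrt2x_b)}\bigg).
\]
\end{Lemma}

\begin{proof}
If $\xi\perp\xi'$, then $F_\xi F_{\xi'}=0$. Suppose that $\xi$ and $\xi'$ come from different bases. After a choice of phases, the inner products of the two spanning families form $2^{-b/2}$ times the matrix with $-1$ on the diagonal and $1$ elsewhere. Hence $\|F_\xi F_{\xi'}\|=(b-2)2^{-b/2}$. The first bound follows from $\|\sum_\xi F_\xi\|\leq\max_\xi\sum_{\xi'}\|F_\xi F_{\xi'}\|$.

Let $\Pi_j$ be the projection onto $\Cg_{b-1}\otimes\mathbb C^2$, with the factor $\mathbb C^2$ in position $j$. Let $\Pi_{j,\xi}$ be the projection onto $\xi^{\otimes(b-1)}\otimes\mathbb C^2$. The Gram matrix of the vectors $\xi^{\otimes(b-1)}$ is at least $1-\sqrt2x_b$, so that $(1-\sqrt2x_b)\Pi_j\leq\sum_\xi\Pi_{j,\xi}$. Moreover, $\sum_j\Pi_{j,\xi}$ agrees with $F_\xi$ on the vectors orthogonal to $\xi^{\otimes b}$. For a unit vector $v\in\Cg_b^\perp$ we get
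\[
\sum_j\|\Pi_jv\|^2\leq\frac{1+(b-2)x_b}{1-\sqrt2x_b}.
\]
The second bound now follows from \eqref{e:average} and $L_b^{(j)}\geq g_{b-1}(1-\Pi_j)$.
\end{proof}

\begin{Proposition}\label{p:permutation}
For $b\geq2q$ we have $g_b\geq\beta\min\{\frac1{16},\frac q{4b}\}$.
\end{Proposition}

\begin{proof}
Let $a=\max\{12,2q\}$. For $b>a$ we have $\sqrt2x_b\leq\frac1{16}$, and Lemma~\ref{l:recursion} gives
\[
bg_b\geq(b-1)g_{b-1}\bigg(1-\frac{(b-2+\sqrt2)x_b}{(b-1)(1-\sqrt2x_b)}\bigg)\geq(b-1)g_{b-1}\big(1-\tfrac98x_b\big).
\]
Since $\frac98\sum_{b>a}x_b\leq3x_a$, we obtain
\begin{equation}\label{e:product}
bg_b\geq(1-3x_a)\,ag_a\qquad(b\geq a).
\end{equation}

Next, exchanging the roles of $S$ and $X$ shows that $\binom{2q}jK_{2q}(j)$ is the coefficient of $t^j$ in $(1-t^2)^q$. So $K_{2q}$ vanishes at odd integers, and
\[
K_{2q}(2l)=(-1)^l\prod_{r=1}^l\frac{2r-1}{2q-2r+1}.
\]
In particular, $|K_{2q}(j)|\leq1/(2q-1)$ for $0<j<2q$, and \eqref{e:spin} gives $4g_{2q}\geq1-3/(2q-1)$. For $q\geq6$, inequality \eqref{e:product} then yields $bg_b\geq\frac{13}{16}\cdot\frac8{11}\cdot\frac q2>\frac{4q}{15}$, as required.

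Now let $q=4$. The values of $K_8$ at $0<j<8$ lie in $[-\frac17,\frac3{35}]$, so $4g_8\geq1-\frac6{35}-\frac17=\frac{24}{35}$. For $b=9,10,11$, Lemma~\ref{l:recursion} gives $g_b\geq(1-\frac2b)g_{b-1}$. Hence $g_b\geq\frac{24}{275}>\frac{\beta}{16}$ for $8\leq b\leq11$. The values of $495K_{12}(j)$ for $j=1,\dots,6$ are $165,15,-27,-17,5,15$. As quadratic forms on $\Cg_{12}^\perp$, therefore,
\[
495\cdot4L_{12}\geq495-2\cdot15-150\sum_\xi F_\xi-27\geq438-150\cdot\tfrac{21}{16}>241.
\]
By \eqref{e:product}, we get $bg_b\geq\frac{29}{32}\cdot\frac{241}{165}>\beta$ for $b\geq12$.
\end{proof}

\subsection{Comparison with central elements}

To start the induction we compare $L_b$, for $b$ close to $2q$, with a central element of a reflection group. Let $\bar P_w$ be the average of the $P_A$ over $A\subset[b]$ with $|A|=w$.

\begin{Lemma}\label{l:local}
\begin{enumerate}
\item[\rm(i)] If $A,B\in R_b$ and $A\cdot B=1$, then $P_AP_B+P_BP_A\geq\frac12(P_A+P_B-P_{A+B})$.
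\item[\rm(ii)] Let $w\equiv2\pmod4$ and $m\geq2$. If there are $q$-sets $S_1,\dots,S_m\subset[b]$ with $|S_j+S_l|=w$ for all $j\neq l$, then $\bar P_w\leq\frac{2m}{m-1}L_b$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) By \eqref{e:relations}, $s_A$, $s_B$ and $s_{A+B}$ are the images of the transpositions under a homomorphism from the symmetric group $\mathfrak S_3$. We have equality in the trivial and in the two-dimensional representation, and $2\geq\frac12$ in the sign representation.

(ii) We have $S_j\cdot S_l=1$ for $j\neq l$. By \eqref{e:relations}, the reflections in $S_1,S_1+S_2,\dots,S_{m-1}+S_m$ satisfy the Coxeter relations of type $A_m$. This gives a homomorphism $\mathfrak S_{m+1}\to W_b$ with $(0\,j)\mapsto s_{S_j}$ and $(j\,l)\mapsto s_{S_j+S_l}$. The octopus inequality \cite[Theorem~2.3]{CLR10}, with equal weights, states that
\[
\sum_{j=1}^m\big(1-(0\,j)\big)\geq\frac1m\sum_{1\leq j<l\leq m}\big(1-(j\,l)\big)
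\]
in every unitary representation. Averaging its image over the permutations of $[b]$ gives $mL_b\geq\frac{m-1}2\bar P_w$.
\end{proof}

\begin{Proposition}\label{p:base4}
If $q=4$, then $\delta_7\geq\frac6{77}=\frac\beta{16}$.
\end{Proposition}

\begin{proof}
The element $\Cz=\sum_{A\in R_7}P_A$ is central. Each of the $63$ roots lies in $16$ triples $\{A,B,A+B\}$ with $A\cdot B=1$. Expand $\Cz^2$, discard the products of distinct commuting projections and apply Lemma~\ref{l:local}(i) in each triple. This gives $\Cz^2\geq\Cz+8\Cz$, so $\Cz\geq9$ in a non-trivial irreducible module.

Lemma~\ref{l:local}(ii), applied to the five $4$-subsets of a $5$-set, gives $\bar P_2\leq\frac52L_7$. Applied to two $4$-sets with one common point, it gives $\bar P_6\leq4L_7$. Thus $\Cz=21\bar P_2+35L_7+7\bar P_6\leq\frac{231}2L_7$.
\end{proof}

\begin{Lemma}\label{l:comparison}
Let $q\geq6$ and $b=2q+1$, and let $\bar P'$ be the average of the $P_A$ over $R_b'$. Then $\bar P'\leq\frac{20}7L_b$ if $q\in\{6,8\}$, and $\bar P'\leq\frac{10}3L_b$ if $q\geq10$.
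\end{Lemma}

\begin{proof}
The sizes in $R_b'$ are $w=4l+2\leq2q-2$. Lemma~\ref{l:local}(ii) with $m=2$ gives $\bar P_w\leq4L_b$ for each of them. Call $w$ small if $3l\leq q-2$, and large otherwise. For small $w$ we can take $m=4$: give each of the four sets one point of its own, give each of the six pairs of sets $l$ points of their own, and put $q-1-3l$ further points in all four sets. This uses $q+3+3l\leq b$ points. Hence $\bar P'\leq(\frac83+\frac43\tau)L_b$, where $\tau$ is the proportion of elements of $R_b'$ of large size.

For $q=6$ we have $\tau=\frac{286}{2080}$, and for $q=8$ we have $\tau=\frac{680}{32640}$. Both are less than $\frac17$. For $q\geq10$ every large size satisfies $w\geq q+4$. Then $2q+4-w$ is a small size, and $\binom b{2q+4-w}=\binom b{w-3}\geq\binom bw$. So $\tau\leq\frac12$.
\end{proof}

\begin{Proposition}\label{p:base}
If $q\geq6$, then $\delta_{2q+1}\geq\frac1{15}=\frac\beta{16}$.
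\end{Proposition}

\begin{proof}
Let $b=2q+1$, so that $\varepsilon=2^{2-q}$ for the pairs $(W_b',R_b')$ and $(W_b',R_b'')$. On a non-trivial irreducible $W_b'$-module $U$, the central element $\bar P'$ acts by a scalar $z>0$, and each $P_A$ with $A\in R_b'$ has normalized trace $z$. Let $W_b'$ act on $\End(U)$ by conjugation and let $E_A$ be left multiplication by $P_A$. By Lemma~\ref{l:local}(i), Proposition~\ref{p:independence}(ii) applies with $\theta=\frac14$. It gives $z\geq\frac15$ for $q=6$, $z\geq\frac5{21}$ for $q=8$ and $z\geq\frac{21}{85}$ for $q\geq10$.

Now let $V$ be a non-trivial irreducible $W_b$-module. By Lemma~\ref{l:comparison}, every $v_1$ orthogonal to $V^{W_b'}$ satisfies $\langle L_bv_1,v_1\rangle\geq r\|v_1\|^2$, where
\[
r=\tfrac7{100}\quad(q=6),\qquad r=\tfrac1{12}\quad(q=8),\qquad r=\tfrac{63}{850}\quad(q\geq10).
\]
As $r>\frac1{15}$, we are done if $V^{W_b'}=0$, and in particular if $4\nmid q$.

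Otherwise, we use the pair $(W_b',R_b'')$ and the projections $P_A$ on $V$. Their average is injective on $V^{W_b'}$, because $V$ has no $W_b$-fixed vector. If $A,B\in R_b''$ and $A\cdot B=1$, then $P_{A+B}$ vanishes on $V^{W_b'}$. So Lemma~\ref{l:local}(i) allows $\theta=\frac12$. Write a vector of $V$ as $v=av_0+v_1$, with $a\geq0$, a unit vector $v_0\in V^{W_b'}$ and $v_1\perp V^{W_b'}$. Proposition~\ref{p:independence} gives $\langle L_bv_0,v_0\rangle\geq\frac{31}{63}$ and $|\langle L_bv_0,v_1\rangle|\leq\frac12\sqrt\eta\,\|v_1\|$. Therefore
\[
\big\langle\big(L_b-\tfrac1{15}\big)v,v\big\rangle\geq\tfrac14a^2-\sqrt\eta\,a\|v_1\|+\big(r-\tfrac1{15}\big)\|v_1\|^2.
\]
This is non-negative provided that $\eta\leq r-\frac1{15}$. For $q=8$ we have $\eta=\frac1{64}+\frac1{24310}<\frac1{60}$, and for $q\geq12$ we have $\eta<2^{-9}<\frac{63}{850}-\frac1{15}$.
\end{proof}

\begin{Theorem}\label{t:reflection}
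We have $4\delta_N\geq\beta q/N$.
\end{Theorem}

\begin{proof}
Let $b_0=7$ if $q=4$, and $b_0=2q+1$ otherwise. Let $b_0<b\leq N$ and let $V$ be a non-trivial irreducible $W_b$-module. If $V$ has no $W_{b-1}$-fixed vector, then $L_b\geq\delta_{b-1}$ on $V$, by \eqref{e:average}. If it has one, then $V$ embeds in $\ell^2(\F_2^b)$, by Lemma~\ref{l:stabilizer} and Frobenius reciprocity. Its image is orthogonal to $\Cg_b$, and so $L_b\geq g_b$ on $V$. Thus $\delta_b\geq\min\{\delta_{b-1},g_b\}$. Since $\frac q{4N}\leq\frac1{16}$, the claim follows from Propositions~\ref{p:permutation}, \ref{p:base4} and~\ref{p:base}.
\end{proof}

\section{The gap of the partial Casimir element}\label{s:main}

Let $V$ be a non-trivial irreducible $G$-module. By Proposition~\ref{p:parity}, it remains to consider $V_0:=V^{\Cp_N}$, which is a $W_N$-module. This space lies in the sum of the even eigenspaces of each $J_A$, and $s_A$ acts on it as $\exp(\frac{i\pi}2J_A)$. Thus $P_A$ acts as the spectral projection of $J_A$ for the eigenvalues in $2+4\mathbb Z$. Let $E_A$ be the spectral projection for $4\mathbb Z\setminus\{0\}$. It preserves $V_0$, and on $V_0$ we have $J_A^2\geq4P_A+16E_A$. With $M:=\E_SE_S$, this gives
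\begin{equation}\label{e:key}
\Omega\geq4L_N+16M\qquad\text{on }V_0.
\end{equation}
The first term vanishes on the $W_N$-fixed vectors, which we control by the second. In this section, $\varepsilon$ and $\eta$ refer to the pair $(W_N,R_N)$. We have $\varepsilon\leq2^{-6}$ and $\eta\leq\frac1{64}+\frac1{1820}$ if $q=4$, while $\varepsilon\leq2^{-9}$ and $\eta\leq\frac1{500}$ if $q\geq6$. In both cases
\begin{equation}\label{e:slack}
\beta-11\eta>1.
\end{equation}

\begin{Lemma}\label{l:fixed}
Let $v_0\in V_0^{W_N}$ be a unit vector and $z=\langle Mv_0,v_0\rangle$. Then $z\geq\frac19$, and $|\langle Mv_0,v_1\rangle|\leq\sqrt{\eta z}\,\|v_1\|$ for all $v_1\in V_0$ orthogonal to $V_0^{W_N}$.
\end{Lemma}

\begin{proof}
Let $Q_A$ be the projection of $V$ onto $(\ker J_A)^\perp$. For $A\cdot B=1$ put $h=Q_A+Q_B+Q_{A+B}$. We recall the proof of the inequality $h^2\geq\frac54h$, used in \cite{HLT24,BH26}. In spin zero $h=0$, and in half-odd spin $h=3$. In integer spin $j\geq1$, the operator $3-h$ is the sum of the projections onto the zonal harmonics about three perpendicular axes. Their mutual inner product is the value $p$ of the $j$-th Legendre polynomial at $0$, and $-\frac12\leq p\leq\frac38$. Hence $3-h\leq\max\{1+2p,1-p\}\leq\frac74$.

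For $u\in V_0^{W_N}$ we have $Q_Au=E_Au$. In $\langle(h^2-h)u,u\rangle\geq\frac14\langle hu,u\rangle$, the six terms on the left have the same real part, by Lemma~\ref{l:transitive}. So $\re\langle E_Au,E_Bu\rangle\geq\frac18\langle\bar Eu,u\rangle$. If $\bar Eu=0$, then all the $J_A$ annihilate $u$, and $u=0$ because $V$ is non-trivial. By transitivity, $z=\langle\bar Ev_0,v_0\rangle$. Proposition~\ref{p:independence}(ii) now gives $z\geq\frac19$. The second statement follows from Proposition~\ref{p:independence}(i), since $\bar Ev_0$ is $W_N$-fixed.
\end{proof}

\begin{Proposition}\label{p:even}
Every eigenvalue of $\Omega$ on $V_0$ is strictly greater than $q/N$.
\end{Proposition}

\begin{proof}
Put $\lambda=q/N\leq\frac14$. If $V_0^{W_N}=0$, the claim follows from \eqref{e:key} and Theorem~\ref{t:reflection}. Otherwise, write a non-zero $v\in V_0$ as $av_0+v_1$, with $a\geq0$ and $v_0,v_1$ as in Lemma~\ref{l:fixed}. If $v_1=0$, then $\langle\Omega v,v\rangle\geq\frac{16}9\|v\|^2$. So assume that $v_1\neq0$, and put $\mu=\langle Mv,v\rangle$. Since $M\geq0$, the Cauchy--Schwarz inequality gives
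\[
az-\sqrt{\eta z}\,\|v_1\|\leq|\langle Mv,v_0\rangle|\leq\sqrt{\mu z}.
\]
As $z\geq\frac19$ and $\frac9{64}+\frac9{11}<1$, we deduce that
\begin{equation}\label{e:abound}
a^2\leq9\big(\sqrt\mu+\sqrt\eta\,\|v_1\|\big)^2\leq64\mu+11\eta\|v_1\|^2.
\end{equation}
Using \eqref{e:key}, Theorem~\ref{t:reflection}, the inequality $16\geq64\lambda$ and \eqref{e:slack}, we obtain
\[
\langle\Omega v,v\rangle\geq\beta\lambda\|v_1\|^2+64\lambda\mu\geq\lambda a^2+(\beta-11\eta)\lambda\|v_1\|^2>\lambda\|v\|^2.\qedhere
\]
\end{proof}

\begin{Theorem}\label{t:main}
Let $q\geq4$ be even and $N\geq4q$. Then $\Omega\geq q/N$ in every non-trivial irreducible representation of $G$, and the value $q/N$ is attained. Equivalently, the spectral gap of $\Omega$ on $L^2(G)$ is $q/N$.
\end{Theorem}

\begin{proof}
The operator $\Omega$ preserves $V^{\Cp_N}$ and its orthogonal complement. Combine Propositions~\ref{p:parity} and~\ref{p:even} with Example~\ref{e:basic}.
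\end{proof}

\begin{Remark}
For $N<4q$ the conclusion is false, since $\Omega=\frac14$ on a spin module. The spin modules do not occur in the replica spaces considered below, and we do not determine $\Delta_k$ in that range.
\end{Remark}

\begin{Remark}
Consider the discrete walk which applies $\exp(it\gamma_S)$ with $S$ and $t\in[0,2\pi)$ uniform. Its averaging operator is $1-\E_SQ_S$, and its gap on $L^2(G)$ lies between $q/(5N)$ and $q/N$. Indeed, the proof of Proposition~\ref{p:parity} and the eigenvector $c_j$ apply with $Q_S$ in place of $J_S^2$. On $V_0$ we have $\E_SQ_S=L_N+M$. We then replace the right-hand side of \eqref{e:abound} by $20\mu+17\eta\|v_1\|^2$ and use $\frac54\beta-17\eta>1$.
\end{Remark}

\section{The replica Hamiltonians}\label{s:replica}

In this last section $N$ is even, and $\Sigma=\Sigma_+\oplus\Sigma_-$ is the spin module, with $d:=\dim\Sigma_\pm=2^{N/2-1}$. The evolution $U(t)$ takes values in $G$. Let $V_k=\Sigma^{\otimes k}\otimes(\Sigma^*)^{\otimes k}\cong\Cc^{\otimes k}$. Averaging over the white noise gives (see \cite[Section~2.1]{GSS24})
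\[
H_k=\tfrac12\E_S(2J_S)^2=2\Omega\qquad\text{on }V_k.
\]
The $k$-th moment $\Phi_k$ of the Haar measure of $G$ is the projection onto $V_k^G$.

\begin{Corollary}\label{c:replica}
For every $k\geq1$ we have $\Delta_k=2q/N$, so that $\|e^{-tH_k}-\Phi_k\|=e^{-2qt/N}$ for all $t\geq0$. In particular, $U(t)$ is an $\epsilon$-approximate $k$-design for $G$, in the sense that $e^{-tH_k}-\Phi_k$ has trace norm at most $\epsilon$, as soon as
\[
t\geq\frac N{2q}\Big(kN\log2+\log\frac1\epsilon\Big).
\]
\end{Corollary}

\begin{proof}
Theorem~\ref{t:main} gives $\Delta_k\geq2q/N$, and the vector $c_1\otimes1\otimes\dots\otimes1$ attains this value. The last statement follows from $\dim V_k=2^{kN}$.
\end{proof}

Suppose now that $4\mid q$. The even part of $\Cc$ is $\End(\Sigma_+)\oplus\End(\Sigma_-)$, and its centre is spanned by $1$ and $\gamma_{[N]}$. So Lemma~\ref{l:Lie} gives $G=\SU(\Sigma_+)\times\SU(\Sigma_-)$. The odd part of $\Cc$ is the sum of the irreducible modules $\Sigma_+\otimes\Sigma_-^*$ and $\Sigma_-\otimes\Sigma_+^*$.

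\begin{Theorem}\label{t:excited}
Let $4\mid q$. For every $k$, the eigenspace of $H_k$ for the eigenvalue $2q/N$ is spanned by the images of $c_1,\dots,c_N$ under the $G$-equivariant maps $\Cc\to V_k$. If $k\leq d-2$, then its dimension is $2^kk!\,kN$, and the kernel of $H_k$ has dimension $2^kk!$.
\end{Theorem}

\begin{proof}
Let $V$ be an irreducible constituent of $V_k$, and let $v\in V$ be non-zero with $\Omega v=\frac qNv$. We may assume that $v$ transforms by a character of $\Cp_N$, which is non-trivial by Proposition~\ref{p:even}. The scalars act trivially on $V_k$, so $\nu=1$ in \eqref{e:parity}. By Lemma~\ref{l:Kraw} we may take $X=\{j\}$ for some $j$, and each of the inequalities \eqref{e:parity} is an equality on $v$. Thus $J_Sv=0$ if $j\notin S$, and $J_S^2v=v$ if $j\in S$.

Identify $\Sigma_-$ with $\Sigma_+$ by means of $c_j$. The $d^2-1$ elements $i\gamma_A$ with $A\in R_N$ and $j\notin A$ commute with $c_j$, so they span the diagonal copy of $\mathfrak{su}(d)$. They annihilate $v$, by Lemma~\ref{l:Lie}. Hence $V\cong\End(U)$ for an irreducible $\SU(d)$-module $(\rho,U)$, with the two factors of $G$ acting on the two sides, and $v$ is a multiple of the identity. If $j\in S$, then $\gamma_S=(y,-y)$ for a traceless self-adjoint involution $y$, and $J_S^2v=v$ says that $\mathrm d\rho(y)^2=1$. The highest weight $\lambda$ of $U$ therefore satisfies
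\[
\sum_{l\leq d/2}(\lambda_l-\lambda_{d+1-l})=1.
\]
So $U$ is the standard module or its dual. It follows that $V\cong\Sigma_\pm\otimes\Sigma_\mp^*$ and that $v$ is proportional to the component of $c_j$. This proves the first statement, and shows that each of these two modules contributes $N$ eigenvectors.

For $a,a'<d$, the $\SU(d)$-invariants in $(\mathbb C^d)^{\otimes a}\otimes(\mathbb C^{d*})^{\otimes a'}$ have dimension $a!$ if $a=a'$, and vanish otherwise. For $k\leq d-2$, the multiplicities in $V_k$ of the trivial module and of each of $\Sigma_\pm\otimes\Sigma_\mp^*$ are thus
\[
\sum_{a=0}^k\binom ka^2a!\,(k-a)!=2^kk!,\qquad \sum_{a=0}^{k-1}\binom k{a+1}\binom ka(a+1)!\,(k-a)!=2^{k-1}k!\,k.\qedhere
\]
\end{proof}

\begin{Example}
Let $q=4$ and $N\geq16$. In the normalization of \cite{JBS22}, with coupling constant $\mathsf J$, the replica Hamiltonian is $\tilde H_k=6\mathsf JN^{-3}\binom N4\Omega$. For every $k$, its gap is
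\[
\tilde\Delta=\mathsf J\,\frac{(N-1)(N-2)(N-3)}{N^3}.
\]
For fixed $N$ and $k\leq d-2$, the frame potential satisfies
\[
\Tr e^{-t\tilde H_k}=2^kk!\,\big(1+kNe^{-\tilde\Delta t}\big)+o\big(e^{-\tilde\Delta t}\big)\qquad(t\to\infty).
\]
This is the late time formula proposed in \cite{JBS22}, with the large $N$ rate $\mathsf J$ replaced by its exact value.
\end{Example}

\end{document}
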